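\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,nicefrac}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prof}{\textnormal{\textsc{Profit}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{The \texorpdfstring{$\alpha$}{alpha}-regret of Adversarial Profit Maximization\\ in Bilateral Trade}
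\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a broker who intermediates $T$ bilateral trades with adversarial valuations, and who competes with the profit of the best incentive compatible and individually rational mechanism in hindsight. Earlier work rules out sublinear $\alpha$-regret for $\alpha<2$ and leaves open whether any constant $\alpha$ is achievable.

We settle this question. We show that (a) no constant is achievable: the minimax $\alpha$-regret is $\Theta(T/\alpha)$, uniformly over all $\alpha\ge1$ and all $T$; (b) this rate is attained by random posted prices that use no feedback; (c) against the best \emph{budget balanced} mechanism, sublinear $\alpha$-regret is possible if and only if $\alpha\ge2$, and the $\alpha$-regret is $O(\log^2T)$ for every fixed $\alpha>2$; and (d) the threshold is also exactly $2$ for the joint ads problem, where only the lower bound was known.
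\end{abstract}

\section{Introduction}

In bilateral trade a seller with private value $s\in[0,1]$ owns a good that a buyer with private value $b\in[0,1]$ would like to have. A broker runs a mechanism that collects their bids, decides whether they trade, and sets the amount $p$ paid to the seller and the amount $q$ charged to the buyer. Truthful bidding should be a dominant strategy (\emph{incentive compatibility}), and no agent should lose by taking part (\emph{individual rationality}). Since \citet{MS83}, two objectives have been studied for such mechanisms: the gain from trade $b-s$, and the broker's profit $q-p$. This paper is about profit.

We consider the sequential version of the problem introduced by \citet{DDFS25}. At each time $t=1,\dots,T$ the broker announces a mechanism $M_t$, and a new pair of agents with valuations $v_t=(s_t,b_t)$ takes part in it. The broker is compared with the best fixed mechanism in hindsight. This is a rich benchmark, because each agent's price may depend on the other agent's bid. Regret $\tilde O(\sqrt T)$ is nevertheless achievable when the valuations are i.i.d.\ \citep{DDFS25} or come from a smooth adversary \citep{DDFS26}. For arbitrary valuations the regret is linear.

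Gain from trade presents the same obstacle, and \citet{AFF24} showed how to get past it: learning becomes possible once the benchmark is divided by $2$, and no smaller constant works. It is natural to ask for the analogous constant for profit. Is there an $\alpha\ge1$ for which some algorithm guarantees sublinear $\alpha$-regret, that is,
\[
\sup_{M}\sum_{t=1}^T\prof(M,v_t)-\alpha\cdot\E{\sum_{t=1}^T\prof(M_t,v_t)}\le o(T)
\]
on every sequence? \citet{DDFS25} exclude $\alpha<\nicefrac32$. \citet{ABDF24} exclude $\alpha<2$ for the \emph{joint ads} problem, in which two buyers share a non-excludable good. Joint ads embed into bilateral trade \citep{DDFS26}, so that bound carries over. To our knowledge nothing was known about $\alpha\ge2$ in either problem.

The answer depends on whether the benchmark may lose money on individual trades. We say that a mechanism has \emph{deficit at most $d$} if its profit is at least $-d$ on every pair of valuations, and that it is \emph{budget balanced} if this holds with $d=0$.

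\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Benchmark & $\alpha<2$ & $\alpha=2$ & $\alpha>2$\\ \hline
All mechanisms & \multicolumn{3}{c|}{$\Theta(T/\alpha)$ -- Thms.~\ref{thm:lower} and \ref{thm:upper}}\\ \hline
Budget balanced & $\Omega(T)$ -- Thm.~\ref{thm:lower-bb} &
\begin{tabular}{@{}c@{}}$\Omega(T^{\nicefrac13})$ -- Thm.~\ref{thm:lower-bb}\\ $\tilde O(T^{\nicefrac23})$ -- Thm.~\ref{thm:upper-bb}\end{tabular}
& $O(\log^2T)$ -- Thm.~\ref{thm:upper-bb}\\ \hline
\end{tabular}
\caption{Minimax $\alpha$-regret for profit. In the second row $\alpha$ is a fixed constant. The column $\alpha<2$ also follows from \citet{ABDF24}.}
\label{table:results}
\end{table}

\subsection{Overview of our Results}

Our main bounds are collected in Table~\ref{table:results}.
\begin{itemize}
\item For every $\alpha\ge1$ and every $T$, every algorithm has $\alpha$-regret at least $\frac{T}{72\alpha}$ against the best mechanism (Theorem~\ref{thm:lower}). Thus no constant fraction of the optimal profit can be learned.
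\item Random posted prices have $\alpha$-regret at most $\frac{T}{\alpha+1}$ (Theorem~\ref{thm:upper}). In the worst case, observing all past bids and using arbitrary mechanisms improves on this by at most a constant factor.
\item Against the best budget balanced mechanism we give an algorithm with $(2+\eps)$-regret $O(\eps^{-2}\log^2T)$, and hence $2$-regret $\tilde O(T^{\nicefrac23})$ (Theorem~\ref{thm:upper-bb}). The factor $2$ is optimal, and the $2$-regret cannot be polylogarithmic (Theorem~\ref{thm:lower-bb}).
\item The same upper bounds hold for joint ads against the best of all mechanisms (Corollary~\ref{cor:ads}). This matches the lower bound of \citet{ABDF24}.
\item Any fixed positive deficit makes the benchmark unlearnable. For $\alpha>6$, the minimax $\alpha$-regret against mechanisms with deficit at most $d$ is $\Theta(dT/\alpha)$, up to an additive $O(\alpha\log^2T)$ (Theorem~\ref{thm:deficit}).
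\end{itemize}

\subsection{Technical challenges}

Our starting point is the pair of arguments that gives the constant $2$ in \citet{AFF24}. An adversary can hide a price inside a sequence of nested intervals. In turn, a learner can cover a hidden price by using its two neighbors on a grid, one on each side. We extend both arguments from a single price to a whole allocation region.

\paragraph{Amplifying a hidden threshold} Hiding gives the benchmark a small advantage on each trade, and by Theorem~\ref{thm:upper-bb} this advantage is worth at most a factor $2$ as long as the benchmark is budget balanced. To go further we use cancellation. The profit of a mechanism with $m$ corners is a sum of $m$ posted-price profits minus $m-1$ others. We construct a distribution on a $k\times k$ grid under which all these terms are equal, so that no mechanism earns more than $O(k^{-2})$ per round. A single hidden threshold then lets the benchmark charge $\nicefrac1k$ more on a third of the trades. The ratio between the two is of order $k$.

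\paragraph{From two neighbors to two mechanisms} A budget balanced benchmark may have many hidden corners. Rounding a corner inward loses the trades that lie on it. Rounding it outward may sharply reduce what is earned at the adjacent corners. We therefore split the corners into odd and even ones, and round each family outward in a separate mechanism. The buyer's share of the profit survives in one of the two mechanisms, and so does the seller's.

\paragraph{A grid made of past bids} Corners can be arbitrarily close in one coordinate, and no fixed grid approximates the benchmark within a constant factor \citep{ABDF24}. We round each corner only as far as a past bid that is known to precede the next corner. The learner does not know which bids to use. However, $O(\eps^{-1}\log T)$ of them suffice, so it can keep one expert for each choice of their arrival times.

\subsection{Related work}

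The closest works are \citet{DDFS25,DDFS26} and \citet{ABDF24}, whose models we adopt. Their adversarial lower bounds already use nested intervals, a device that goes back to \citet{CCCFL24} and \citet{AFF24} in this area. Lemma~\ref{lem:hiding} is a general statement of that device. Their positive results need stochastic or smooth valuations. Grids refined by samples appear in their algorithms for i.i.d.\ inputs.

\paragraph{Learning prices} Online pricing for a single buyer was studied by \citet{BKRW04} and \citet{KL03}, and geometric rounding of prices is standard there. For the broker's profit, the best fixed \emph{pair of posted prices} can be learned against an adversary with regret $\tilde\Theta(T^{\nicefrac23})$ from one bit per round \citep{BDFL26}; see also \citet{CLM26}. Posted prices are a small subclass of the benchmarks considered here. For gain from trade, \citet{BCCF24} and \citet{CJLZ25} remove the factor $2$ by relaxing budget balance for the learner.

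\paragraph{Equal-revenue constructions} Distributions on which many prices are equally good are a classical source of lower bounds. \citet{DS24} use correlated distributions with this property along rows or columns to bound the efficiency of bilateral trade. We need the property for all pairs of prices in the support at once. Our inclusion--exclusion formula for profit is related to the decomposition of revenue along the edges of a path in \citet{ABDF24}.

\paragraph{Tools from online learning} The notion of $\alpha$-regret is due to \citet{KKL09}. Indexing experts by the few rounds at which a hypothetical learner would update is an idea of \citet{BPS09}. They apply it to classes of finite Littlestone dimension, which monotone regions do not have.

\section{Preliminaries}

\begin{algorithm}[t]
\caption*{\textbf{Learning Protocol of Sequential Profit Maximization}}
\begin{algorithmic}
\State the adversary fixes $v_1,\dots,v_T\in[0,1]^2$
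\For{$t=1,\dots,T$}
\State the learner announces a (possibly random) mechanism $M_t$
\State the agents bid $v_t=(s_t,b_t)$, which the learner observes
\State the learner earns $\prof(M_t,v_t)$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Mechanisms and staircases}

The \emph{cone} of a point $(x,y)\in[0,1]^2$ is $K(x,y)=[0,x]\times[y,1]$. As in \citet{DDFS25}, we use the characterization of \citet{Myerson81} to identify an incentive compatible and individually rational mechanism with its allocation region. A \emph{mechanism} is thus a closed, possibly empty, set $M\subseteq[0,1]^2$ that contains the cone of each of its points. Trade occurs at $v=(s,b)$ if $v\in M$, and then the seller receives $p_M(b)$ and the buyer pays $q_M(s)$, where
\[
p_M(b)=\max\{x:(x,b)\in M\},\qquad q_M(s)=\min\{y:(s,y)\in M\}.
\]
We set $\prof(M,v)=q_M(s)-p_M(b)$ for $v\in M$, and $\prof(M,v)=0$ otherwise. On a trade $p_M(b)\ge s$ and $q_M(s)\le b$, so the profit never exceeds $(b-s)^+$. Posting the prices $p$ and $q$ corresponds to the mechanism $K(p,q)$.

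For a finite set $C$ of points, called \emph{corners}, let $\gen C$ be the union of their cones. For $(s,b)\in\gen C$,
\begin{equation}\label{eq:prices}
q_{\gen C}(s)=\min\{y:(x,y)\in C,\ x\ge s\},\qquad p_{\gen C}(b)=\max\{x:(x,y)\in C,\ y\le b\}.
\end{equation}
A corner that lies in the cone of another can be dropped. What remains is a \emph{staircase}: corners $(x_n,y_n)$ with $x_1<\dots<x_m$ and $y_1<\dots<y_m$. For $v=(s,b)\in\gen C$, the indices of the cones that contain $v$ form the integer interval $[f(v),\ell(v)]$, where $f(v)=\min\{n:x_n\ge s\}$ and $\ell(v)=\max\{n:y_n\le b\}$. Hence
\begin{equation}\label{eq:stair}
\prof(\gen C,v)=y_{f(v)}-x_{\ell(v)}.
\end{equation}

The following fact is immediate from the definition of the payments.

\begin{observation}\label{obs:shrink}
If $M'\subseteq M$ are mechanisms and $v\in M'$, then at $v$ the buyer pays at least as much, and the seller receives at most as much, under $M'$ as under $M$. In particular, for any finite set $V$ we have $\prof(\gen{V\cap M},v)\ge\prof(M,v)$ for all $v\in V$.
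\end{observation}

\subsection{Benchmarks and \texorpdfstring{$\alpha$}{alpha}-regret}

For $d\in[0,1]$ let $\M_d$ be the class of mechanisms with deficit at most $d$. So $\M_1$ contains all mechanisms, and $\M_0$ contains the budget balanced ones.

\begin{observation}\label{obs:pivot}
A nonempty mechanism $M$ is contained in $K(p_M(1),q_M(0))$, and its least profitable trade is at $(0,1)$. Hence $M\in\M_d$ if and only if $p_M(1)-q_M(0)\le d$. In particular, $M\in\M_0$ if and only if $M\subseteq K(z,z)$ for some $z\in[0,1]$.
\end{observation}

Indeed, if $(s,b)\in M$, then $(s,1)$ and $(0,b)$ are in $M$, so $s\le p_M(1)$ and $b\ge q_M(0)$.

For a sequence of valuations and a learning algorithm $\A$, write
\[
\opt_d=\sup_{M\in\M_d}\sum_{t=1}^T\prof(M,v_t),\qquad \alg=\E{\sum_{t=1}^T\prof(M_t,v_t)},
\]
where the expectation is over the coins of $\A$. The $\alpha$-regret $R^\alpha_T(\A,\M_d)$ is the supremum of $\opt_d-\alpha\cdot\alg$ over all sequences. The minimax $\alpha$-regret is $R^{\alpha,\star}_T(\M_d)=\inf_\A R^\alpha_T(\A,\M_d)$. The parameter $d$ restricts only the benchmark; the learner may use any mechanism.

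\subsection{Lower bounds via a hidden threshold}

All our lower bounds come from one construction. We draw valuations i.i.d.\ and add a small offset to the seller's value. The offset is fixed before the draw, so it is useless to the learner. In hindsight, however, it reveals one chosen bit about the draw. For a finitely supported distribution $\D$, let $\rho(\D)=\sup_M\mathbb E_{u\sim\D}[\prof(M,u)]$, where $M$ ranges over all mechanisms.

\begin{lemma}[Hidden threshold]\label{lem:hiding}
Let $\D$ have finite support $V\subseteq[0,1-\delta]\times[0,1]$ for some $\delta>0$, and let $V_0\subseteq V$. Draw $u_1,\dots,u_T$ i.i.d.\ from $\D$. There are numbers $\delta_1,\dots,\delta_T,\theta\in(0,\delta)$, determined by these draws, such that $\delta_t<\theta$ if $u_t\in V_0$ and $\delta_t>\theta$ otherwise, and such that the random sequence $v_t=u_t+(\delta_t,0)$ satisfies
\[
R^{\alpha,\star}_T(\M_d)\ge\E{\opt_d}-\alpha T\rho(\D)\qquad\text{for all }\alpha\ge1,\ d\in[0,1].
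\]
\end{lemma}

\begin{proof}
Let $J_1=[0,\delta]$ and let $\delta_t$ be the midpoint of $J_t$. Let $J_{t+1}$ be the right half of $J_t$ if $u_t\in V_0$, and the left half otherwise. The midpoint $\theta$ of $J_{T+1}$ lies in the interior of every $J_{t+1}$, which gives the stated order.

Fix an algorithm and a time $t$, and condition on $u_1,\dots,u_{t-1}$ and on the algorithm's coins. Then $M_t$ and $\delta_t$ are fixed, while $u_t$ still has law $\D$. Consider the mechanism $M'=\{(s,b)\in[0,1]^2:(s+\delta_t,b)\in M_t\}$. It trades at $u_t$ exactly when $M_t$ trades at $v_t$. It charges the buyer the same amount and pays the seller $\delta_t$ less. So the conditional expectation of $\prof(M_t,v_t)$ is at most that of $\prof(M',u_t)$, which is at most $\rho(\D)$.

The law of the sequence does not depend on the algorithm. As in the easy direction of the minimax principle of \citet{Yao77}, the worst case of $\opt_d-\alpha\cdot\alg$ is at least its average under this law.
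\end{proof}

\section{The Unrestricted Benchmark}\label{sec:unrestricted}

In this section the learner competes with all mechanisms. We first prove the lower bound, and then match it without using any feedback.

\subsection{Lower bound on \texorpdfstring{$\alpha$}{alpha}-regret for every \texorpdfstring{$\alpha$}{alpha}}

We begin by writing the profit of a staircase in terms of posted prices.

\begin{claim}[Inclusion--exclusion]\label{cl:ie}
For a staircase $C$ with corners $(x_1,y_1),\dots,(x_m,y_m)$ and any $v$,
\[
\prof(\gen C,v)=\sum_{n=1}^m\prof(K(x_n,y_n),v)-\sum_{n=1}^{m-1}\prof(K(x_n,y_{n+1}),v).
\]
\end{claim}

\begin{proof}
We have $K(x_n,y_{n+1})=K(x_n,y_n)\cap K(x_{n+1},y_{n+1})$. So all terms vanish if $v\notin\gen C$. Otherwise the right side is
\[
\sum_{n=f(v)}^{\ell(v)}(y_n-x_n)-\sum_{n=f(v)}^{\ell(v)-1}(y_{n+1}-x_n)=y_{f(v)}-x_{\ell(v)},
\]
which is the left side by \eqref{eq:stair}.
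\end{proof}

Fix an integer $k\ge2$ and consider the triangular grid
\[
V=\left\{u_{ij}=\left(\tfrac{i-1}k,\tfrac jk\right):1\le i\le j\le k\right\},
\]
with diagonal $V_0=\{u_{11},\dots,u_{kk}\}$.

\begin{lemma}[Equal-profit distribution]\label{lem:equal}
Let $\rho_k=\frac2{k(k+1)}$. There is a distribution $\D_k$ on $V$ such that
\begin{itemize}
\item[(i)] $\D_k(V\setminus V_0)=\nicefrac13$;
\item[(ii)] for every nonempty $C\subseteq V$, the mechanism $\gen C$ has expected profit exactly $\rho_k$;
\item[(iii)] $\rho(\D_k)=\rho_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W(i,j)=\frac1{j-i+1}$ for $1\le i\le j\le k$, and let $W(i,j)=0$ if $i=0$ or $j=k+1$. Give $u_{ij}$ the weight
\[
\mu(u_{ij})=W(i,j)-W(i-1,j)-W(i,j+1)+W(i-1,j+1).
\]
With $g=j-i+1$, this is
\[
\mu(u_{ij})=\begin{cases}
\frac2{g(g+1)(g+2)}&\text{if $i>1$ and $j<k$},\\[2pt]
\frac1{g(g+1)}&\text{if exactly one of $i=1$ and $j=k$ holds},\\[2pt]
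\frac1k&\text{if $i=1$ and $j=k$}.
\end{cases}
\]
All weights are positive. The cone of $u_{ij}$ contains the points $u_{i'j'}$ with $i'\le i$ and $j'\ge j$, so by telescoping its weight is $W(i,j)$.

The point $u_{ij}$ lies in $j-i+1$ of the cones $K(u_{nn})$ and in $j-i$ of the cones $K(u_{n,n+1})$. Therefore
\[
\mu(V)=\sum_{n=1}^kW(n,n)-\sum_{n=1}^{k-1}W(n,n+1)=k-\frac{k-1}2=\frac{k+1}2.
\]
Let $\D_k=\mu/\mu(V)$. The diagonal has weight $2\cdot\frac12+(k-2)\cdot\frac13=\frac{k+1}3$, which proves (i).

The posted prices $K(u_{ij})$ earn $\nicefrac gk$ per trade and trade with probability $\frac2{g(k+1)}$. Their expected profit is thus $\rho_k$ for every $u_{ij}\in V$. Now let $C\subseteq V$ be a staircase with $m\ge1$ corners $(x_n,y_n)$. The points $(x_n,y_{n+1})$ also belong to $V$, so by Claim~\ref{cl:ie} the expected profit of $\gen C$ is $m\rho_k-(m-1)\rho_k=\rho_k$. This proves (ii). Part (iii) follows from (ii) and Observation~\ref{obs:shrink}.
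\end{proof}

The hidden threshold will tell the benchmark whether a valuation lies on the diagonal. If it does not, the buyer can afford a price that is one step higher.

\begin{theorem}[Lower bound on $\alpha$-regret, all mechanisms]\label{thm:lower}
For all $\alpha\ge1$ and all horizons $T$, we have $R^{\alpha,\star}_T(\M_1)\ge\frac{T}{72\alpha}$.
\end{theorem}

\begin{proof}
Let $k=\lfloor12\alpha\rfloor$ and $\delta=\frac1{6\alpha k}<\frac1k$. Apply Lemma~\ref{lem:hiding} to $\D_k$ and its diagonal $V_0$. Given the realized threshold $\theta$, let $M^\star$ be the staircase mechanism with corners
\[
(x_n,y_n)=\left(\tfrac{n-1}k+\theta,\ \tfrac nk\right),\qquad n=1,\dots,k.
\]
Suppose the draw at time $t$ is $u_t=u_{ij}$, so that $v_t=(\frac{i-1}k+\delta_t,\frac jk)$. The last corner with $y_n\le b_t$ is the $j$-th. If $i=j$, then $\delta_t<\theta<\nicefrac1k$, and the first corner with $x_n\ge s_t$ is the $i$-th. If $i<j$, then $\theta<\delta_t<\nicefrac1k$, and the first such corner has index $i+1\le j$. In both cases trade occurs, and by \eqref{eq:stair}
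\[
\prof(M^\star,v_t)=\frac{i+\ind{i<j}}k-\frac{j-1}k-\theta\ \ge\ \prof(\gen{V_0},u_t)+\frac{\ind{u_t\notin V_0}}k-\delta.
\]
The right side does not involve $\theta$. By parts (i) and (ii) of Lemma~\ref{lem:equal}, its expectation is $\rho_k+\frac1{3k}-\delta$. Lemma~\ref{lem:hiding} and part (iii) now give
\[
R^{\alpha,\star}_T(\M_1)\ge T\left(\frac1{3k}-(\alpha-1)\rho_k-\delta\right).
\]
Since $k+1>12\alpha$, we have $(\alpha-1)\rho_k\le\frac{\alpha-1}{6\alpha k}=\frac1{6k}-\delta$. The bound is therefore at least $\frac T{6k}\ge\frac T{72\alpha}$.
\end{proof}

\subsection{Upper bound on \texorpdfstring{$\alpha$}{alpha}-regret, posting random prices}

The estimator of \citet{AFF24} rests on the fact that a uniformly random price turns the length of an interval into a probability of trade. Adding a fixed spread between the two prices turns this probability into profit. We write $|I|$ for the length of an interval $I$, and we regard $[s,b]$ as empty if $s>b$.

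\begin{lemma}[Random prices with a fixed spread]\label{lem:spread}
Let $J\subseteq[0,1]$ be a closed interval of positive length, let $\beta>0$, and set $w=\frac{|J|}{\beta+1}$. Draw $p$ uniformly subject to $[p,p+w]\subseteq J$. Then, for every $v=(s,b)$,
\[
\bigl|[s,b]\cap J\bigr|\le\beta\cdot\E{\prof(K(p,p+w),v)}+w.
\]
\end{lemma}

\begin{proof}
Let $L=|[s,b]\cap J|$. Trade occurs exactly when $[p,p+w]\subseteq[s,b]\cap J$, which has probability $(L-w)^+/(|J|-w)$. Each trade earns $w$, and $\beta w=|J|-w$. So the right side equals $(L-w)^++w\ge L$.
\end{proof}

\begin{theorem}[Upper bound on $\alpha$-regret, all mechanisms]\label{thm:upper}
For all $\alpha\ge1$ and all $T$, there is an algorithm $\A$ that only posts prices, uses no feedback, and has $R^\alpha_T(\A,\M_1)\le\frac T{\alpha+1}$.
\end{theorem}

\begin{proof}
In every round post the prices of Lemma~\ref{lem:spread} with $J=[0,1]$ and $\beta=\alpha$. No mechanism earns more than $(b_t-s_t)^+$ at time $t$, so the claim follows by summing the lemma over $t$.
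\end{proof}

\section{The Budget Balanced Benchmark}\label{sec:bb}

The mechanism $M^\star$ above subsidizes the trades with a large gap $b-s$. In this section we show that, once such subsidies are forbidden, the benchmark can be learned up to a factor of exactly $2$.

\subsection{Lower bounds for \texorpdfstring{$\alpha\le2$}{alpha at most 2}}

The first bound below is essentially that of \citet{ABDF24}, whose instance has two buyer values. A third value gives a bound at $\alpha=2$ as well.

\begin{theorem}[Lower bounds on $\alpha$-regret, budget balanced mechanisms]\label{thm:lower-bb}
For all $\eps\in(0,1]$ and all $T$, we have $R^{2-\eps,\star}_T(\M_0)\ge\frac18\eps^2T$. For all $T\ge8$, we have $R^{2,\star}_T(\M_0)\ge\frac1{32}T^{\nicefrac13}$.
\end{theorem}

\begin{proof}
Let $0<\delta\le\zeta\le\nicefrac14$. Let $\D$ give probabilities $1-2\zeta$, $\zeta$, $\zeta$ to the points $(0,\zeta)$, $(0,\nicefrac12)$, $(0,1)$. By Observation~\ref{obs:shrink}, the best mechanism for $\D$ is the cone of one of these points, so $\rho(\D)=\zeta$. Apply Lemma~\ref{lem:hiding} with $V_0=\{(0,\zeta)\}$.

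For $y\in\{\nicefrac12,1\}$, consider the staircase with corners $(\theta,\zeta)$ and $(\delta,y)$. It lies in $K(\zeta,\zeta)$, so it is budget balanced. It charges $\zeta$ when $b_t=\zeta$, it charges $y$ when $b_t\ge y$, and it never pays the seller more than $\delta$. Let $n_b$ count the rounds with $b_t=b$, and let $X=n_1-n_{1/2}$. Choosing the better $y$ gives
\[
\opt_0\ge\zeta n_\zeta+\max\left\{\frac{n_{1/2}+n_1}2,\ n_1\right\}-\delta T=\zeta n_\zeta+\frac{n_{1/2}+3n_1}4+\frac{|X|}4-\delta T.
\]
We take expectations, apply Lemma~\ref{lem:hiding}, and let $\delta\to0$ to get
\begin{equation}\label{eq:lower-bb}
R^{\alpha,\star}_T(\M_0)\ge\zeta(2-\alpha-2\zeta)\,T+\tfrac14\E{|X|}.
\end{equation}
For $\alpha=2-\eps$, the choice $\zeta=\nicefrac\eps4$ proves the first bound.

For $\alpha=2$, take $\zeta=\frac18T^{-\nicefrac13}$ and let $\nu=2\zeta T=\frac14T^{\nicefrac23}\ge1$. The variable $X$ is a sum of $T$ independent symmetric terms in $\{-1,0,1\}$, so $\E{X^2}=\nu$ and $\E{X^4}\le\nu+3\nu^2\le4\nu^2$. By H\"older's inequality,
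\[
\E{|X|}\ge\frac{\E{X^2}^{3/2}}{\E{X^4}^{1/2}}\ge\frac{\sqrt\nu}2=\frac{T^{\nicefrac13}}4.
\]
So the right side of \eqref{eq:lower-bb} is at least $\frac1{16}T^{\nicefrac13}-\frac1{32}T^{\nicefrac13}$.
\end{proof}

\subsection{Regret due to discretization}

From now on $T\ge2$, and $\eta\in(0,\nicefrac12]$ is a parameter. Define
\[
L=1+\lfloor\log_{1+\eta}T\rfloor,\qquad \bar m=2L+1=O(\eta^{-1}\log T).
\]
Given $z\in[0,1]$, we split the profit of a trade into the \emph{buyer's margin} $q_M(s)-z$ and the \emph{seller's margin} $z-p_M(b)$. Both margins are zero when there is no trade, and both are nonnegative when $M\subseteq K(z,z)$.

The first step reduces the number of corners. Their coordinates remain arbitrary real numbers.

\begin{claim}[Few corners]\label{cl:few}
For every mechanism $M\subseteq K(z,z)$ and every sequence $v_1,\dots,v_T$, there is a staircase $C\subseteq K(z,z)$ with at most $\bar m$ corners such that, for all $t$,
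\[
\prof(M,v_t)\le(1+\eta)\,\prof(\gen C,v_t)+\tfrac2T.
\]
\end{claim}

\begin{proof}
By Observation~\ref{obs:shrink} we may assume that $M$ is generated by a finite staircase. For $u\in[0,1]$ define the level $\lambda(u)=0$ if $u<\nicefrac1T$, and $\lambda(u)=1+\lfloor\log_{1+\eta}(uT)\rfloor$ otherwise. Levels lie in $\{0,\dots,L\}$, and two numbers $u,u'$ of the same level satisfy $u\le(1+\eta)u'+\nicefrac1T$.

Group the corners $(x,y)$ of $M$ by the pair $(\lambda(z-x),\lambda(y-z))$. Along the staircase the first entry never increases and the second never decreases, so there are at most $2L+1$ groups. Replace each group $G$ by the single corner $(x_G,y_G)$, where $x_G$ is the largest first coordinate in $G$ and $y_G$ is the smallest second coordinate. Let $C$ be the resulting staircase. Then $M\subseteq\gen C\subseteq K(z,z)$.

If $v_t\notin M$, the claim holds because $\gen C$ is budget balanced. Let $v_t\in M$. By \eqref{eq:prices}, the buyer's price in $\gen C$ is $y_G$ for some group with $x_G\ge s_t$. This group contains a corner $(x_G,y)$ of $M$, and so
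\[
q_M(s_t)-z\le y-z\le(1+\eta)(y_G-z)+\tfrac1T.
\]
Likewise, the seller's price in $\gen C$ is $x_{G'}$ for some group with $y_{G'}\le b_t$. This group contains a corner $(x,y_{G'})$ of $M$, and so
\[
z-p_M(b_t)\le z-x\le(1+\eta)(z-x_{G'})+\tfrac1T.
\]
Adding the two inequalities proves the claim.
\end{proof}

The second step replaces the staircase by two experts from a finite family. An \emph{expert} is specified by
\begin{itemize}
\item an integer $m\in\{0,\dots,\bar m\}$ and a parity $\pi\in\{0,1\}$;
\item numbers $\bar x_n,\bar y_n\in\{0,\nicefrac1T,\dots,1\}$ for $n=1,\dots,m$, with $\bar x_n\le\bar y_{n'}+\nicefrac1T$ for all $n,n'$;
\item times $\tau(n),\tau'(n)\in\{1,\dots,T\}\cup\{\infty\}$ for $n=1,\dots,m$.
\end{itemize}
The intended meaning is that $(\bar x_n,\bar y_n)$ approximates the $n$-th corner, and that $\tau(n)$ and $\tau'(n)$ are the first rounds in which this corner sets the buyer's price and the seller's price. The number $N$ of experts satisfies
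\begin{equation}\label{eq:count}
N\le2\sum_{m=0}^{\bar m}(T+1)^{4m},\qquad\text{so}\qquad\ln N=O(\eta^{-1}\log^2T).
\end{equation}

\begin{algorithm}[t]
\caption*{\textbf{The mechanism $M^e_t$ of expert $e$ at time $t$}}
\begin{algorithmic}[1]
\State Let $\I_t$ be the family of integer intervals $[i,j]$ with $i\le j$, $\tau(i)<t$ and $\tau'(j)<t$
\State Let $H=\{h_1<\dots<h_r\}$ be an inclusion-minimal set that meets every interval in $\I_t$
\For{$a=1,\dots,r$}
\State Choose $[i_a,j_a]\in\I_t$ with $H\cap[i_a,j_a]=\{h_a\}$ \Comment{exists because $H$ is minimal}
\State $\sigma_a\gets s_{\tau(i_a)}$ and $\beta_a\gets b_{\tau'(j_a)}$ \Comment{past bids}
\EndFor
\For{$a=1,\dots,r$}
\State $\tilde x_a\gets\min\{\bar x_{h_a},\sigma_{a+1}\}$ and $\tilde y_a\gets\max\{\bar y_{h_a},\beta_{a-1}\}$ \Comment{with $\sigma_{r+1}=1$, $\beta_0=0$}
\EndFor
\State \textbf{Return} $\gen{\{(\tilde x_a,\tilde y_a):a\equiv\pi\pmod2\}}$
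\end{algorithmic}
\end{algorithm}

The mechanism $M_t^e$ proposed by expert $e$ is given in the pseudocode. The choices in lines 2 and 4 are made by a fixed rule that depends only on $\I_t$. Note that $M^e_t$ depends only on $e$ and $v_1,\dots,v_{t-1}$. Since $\tilde x_a\le\bar x_{h_a}$ and $\tilde y_a\ge\bar y_{h_a}$, every expert satisfies
\begin{equation}\label{eq:small-deficit}
\prof(M^e_t,v)\ge-\tfrac1T\qquad\text{for all }t\text{ and }v.
\end{equation}
Let $G_e=\sum_{t=1}^T\prof(M^e_t,v_t)$. The next lemma is the counterpart, for staircases, of the discretization claim of \citet{AFF24}.

\begin{lemma}[Two experts cover a staircase]\label{lem:two}
Let $C\subseteq K(z,z)$ be a staircase with $m\le\bar m$ corners. For every sequence $v_1,\dots,v_T$ there are experts $e_0$ and $e_1$ such that
\[
\sum_{t=1}^T\prof(\gen C,v_t)\le G_{e_0}+G_{e_1}+2m+4.
\]
\end{lemma}

\begin{proof}
Let $(x_n,y_n)$ be the corners of $C$. Round $x_n$ up and $y_n$ down to multiples of $\nicefrac1T$, and call the results $\bar x_n$ and $\bar y_n$. Since $x_n\le z\le y_{n'}$, we have $\bar x_n\le\bar y_{n'}+\nicefrac1T$. Let $\tau(n)$ be the first $t$ with $v_t\in\gen C$ and $f(v_t)=n$. Let $\tau'(n)$ be the first $t$ with $v_t\in\gen C$ and $\ell(v_t)=n$. A time is $\infty$ if no such round exists. Let $e_0$ and $e_1$ be the experts with these data and with parities $0$ and $1$. Their corners satisfy $\tilde x_a\le z+\nicefrac1T$ and $\tilde y_a\ge z-\nicefrac1T$, so each of their margins is always at least $-\nicefrac1T$.

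Call a round \emph{marked} if it is one of the times $\tau(n),\tau'(n)$. There are at most $2m$ marked rounds, and $\gen C$ earns at most $1$ in each. In view of \eqref{eq:small-deficit}, it suffices to prove that
\begin{equation}\label{eq:round}
\prof(\gen C,v_t)\le\prof(M^{e_0}_t,v_t)+\prof(M^{e_1}_t,v_t)+\tfrac4T
\end{equation}
in every unmarked round with $v_t\in\gen C$. Fix such a round. The two experts compute the same set $H$ and the same points $(\tilde x_a,\tilde y_a)$.

\paragraph{Past bids separate the corners} Let $a<r$. The interval $[i_{a+1},j_{a+1}]$ contains $h_{a+1}$ but not $h_a$, so $h_a<i_{a+1}\le h_{a+1}$. The bid $\sigma_{a+1}$ comes from a round with $f=i_{a+1}$, and therefore
\[
x_{h_a}\le x_{i_{a+1}-1}<\sigma_{a+1}\le x_{i_{a+1}}\le x_{h_{a+1}}.
\]
Similarly, for $a>1$ we have $h_{a-1}\le j_{a-1}<h_a$. The bid $\beta_{a-1}$ comes from a round with $\ell=j_{a-1}$, and therefore
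\[
y_{h_{a-1}}\le y_{j_{a-1}}\le\beta_{a-1}<y_{j_{a-1}+1}\le y_{h_a}.
\]
It follows that each corner moves outward, but not past its neighbors in $H$:
\begin{align}
&\tilde x_a\ge x_{h_a}\ \text{ and }\ \tilde y_a\le y_{h_a}&&\text{for all }a,\label{eq:out}\\
&\tilde x_a\le x_{h_{a+1}}\ \text{ for }a<r,&&\tilde y_a\ge y_{h_{a-1}}\ \text{ for }a>1.\label{eq:not-past}
\end{align}

\paragraph{Each margin survives in one expert} Write $f=f(v_t)$ and $\ell=\ell(v_t)$. The round is unmarked, so $\tau(f)<t$ and $\tau'(\ell)<t$. Thus $[f,\ell]\in\I_t$, and $H\cap[f,\ell]=\{h_a,\dots,h_{a'}\}$ for some $a\le a'$.

Consider the expert with the parity of $a$. It trades at $v_t$, because $v_t\in K(x_{h_a},y_{h_a})\subseteq K(\tilde x_a,\tilde y_a)$ by \eqref{eq:out}. Any of its corners with index $c<a$ has $c\le a-2$. By \eqref{eq:not-past} and $h_{a-1}<f$, such a corner satisfies
\[
\tilde x_c\le x_{h_{c+1}}\le x_{h_{a-1}}<s_t.
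\]
By \eqref{eq:prices}, the buyer's price is therefore $\tilde y_c$ for some $c\ge a$, and $\tilde y_c\ge y_{h_c}-\nicefrac1T\ge y_f-\nicefrac1T$. So this expert has buyer's margin at least $y_f-z-\nicefrac1T$.

Now consider the expert with the parity of $a'$, which may be the same one. It also trades at $v_t$, by \eqref{eq:out}. Any of its corners with index $c>a'$ has $c\ge a'+2$. By \eqref{eq:not-past} and $h_{a'+1}>\ell$, such a corner satisfies
\[
\tilde y_c\ge y_{h_{c-1}}\ge y_{h_{a'+1}}>b_t.
\]
The seller's price is therefore $\tilde x_c$ for some $c\le a'$, and $\tilde x_c\le x_{h_c}+\nicefrac1T\le x_\ell+\nicefrac1T$. So this expert has seller's margin at least $z-x_\ell-\nicefrac1T$.

The other two margins are at least $-\nicefrac1T$ each. The four margins add up to at least $y_f-x_\ell-\nicefrac4T$, which is \eqref{eq:round} by \eqref{eq:stair}.
\end{proof}

\subsection{Upper bound on \texorpdfstring{$2$}{2}-regret}

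The learner runs Multiplicative Weights with rate $\eta$ on the $N$ experts, and announces the mechanism of the sampled expert. It can compute the gain of every expert because it sees the bids. We use the following guarantee \citep[Theorem 2.5]{AHK12}. If the gains $g_t(e)$ lie in $[-1,1]$ and $\eta\le\nicefrac12$, then for every expert $e$ the expected total gain is at least
\begin{equation}\label{eq:mw}
\sum_{t=1}^Tg_t(e)-\eta\sum_{t=1}^T|g_t(e)|-\frac{\ln N}\eta.
\end{equation}

\begin{theorem}[Upper bound on $2$-regret, budget balanced mechanisms]\label{thm:upper-bb}
For all $\eps\in(0,1]$ and $T\ge2$, there is an algorithm $\A$ with
\[
R^{2+\eps}_T(\A,\M_0)=O(\eps^{-2}\log^2T).
\]
For a suitable $\eps$, it satisfies $R^2_T(\A,\M_0)=O((T\log T)^{\nicefrac23})$. The hidden constants are absolute, and every mechanism that $\A$ announces has deficit at most $\nicefrac1T$.
\end{theorem}

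\begin{proof}
Set $\eta=\nicefrac\eps8$ and fix a sequence. The statement about the deficit is \eqref{eq:small-deficit}. The same inequality gives $\alg\ge-1$ and $|g_t(e)|\le g_t(e)+\nicefrac2T$ for the gains $g_t(e)=\prof(M^e_t,v_t)$. So \eqref{eq:mw} implies
\[
(1-\eta)\,G_e\le\alg+1+\frac{\ln N}\eta\qquad\text{for every expert }e.
\]
By Observation~\ref{obs:pivot}, every $M\in\M_0$ lies in some $K(z,z)$. Claim~\ref{cl:few} and Lemma~\ref{lem:two} then yield
\[
\opt_0\le(1+\eta)\left(2\max_eG_e+2\bar m+4\right)+2\le\frac{2(1+\eta)}{1-\eta}\left(\alg+1+\frac{\ln N}\eta\right)+3\bar m+8.
\]
The term in parentheses on the right is nonnegative, and $\frac{2(1+\eta)}{1-\eta}\le2+\eps$. Together with \eqref{eq:count}, this gives $\opt_0\le(2+\eps)\alg+O(\eps^{-2}\log^2T)$.

Finally, $\alg\le T$, so the $2$-regret is at most $\eps T+O(\eps^{-2}\log^2T)$. Take $\eps=(\ln^2T/T)^{\nicefrac13}\le1$.
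\end{proof}

\subsection{Upper bound on \texorpdfstring{$2$}{2}-regret for joint ads}

In the joint ads problem of \citet{ABDF24}, two buyers have values $(w_1,w_2)\in[0,1]^2$ for the same ad, which is shown to the benefit of both or not at all. A mechanism is a closed, upward closed subset of $[0,1]^2$. When the ad is shown, each buyer pays the smallest bid that would keep it shown, and the revenue is the sum of the two payments. The benchmark is the best of all mechanisms. \citet[Theorem 5]{ABDF24} show that no algorithm has sublinear $\alpha$-regret for any $\alpha<2$. An affine embedding, in the spirit of the reduction of \citet{DDFS26}, shows that their bound is tight.

\begin{corollary}[Joint ads]\label{cor:ads}
The adversarial joint ads problem admits $(2+\eps)$-regret $O(\eps^{-2}\log^2T)$ for every $\eps\in(0,1]$, and $2$-regret $O((T\log T)^{\nicefrac23})$.
\end{corollary}

\begin{proof}
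The map $\phi(w_1,w_2)=(\frac{1-w_1}2,\frac{1+w_2}2)$ sends $[0,1]^2$ onto $Q=K(\nicefrac12,\nicefrac12)$. It induces a bijection between joint ads mechanisms and bilateral trade mechanisms contained in $Q$, all of which are budget balanced. Payments $r_1$ and $r_2$ correspond to the prices $p=\frac{1-r_1}2$ and $q=\frac{1+r_2}2$, so revenue equals twice the profit.

Run the algorithm of Theorem~\ref{thm:upper-bb} on the images of the valuations, and announce $\phi^{-1}(M_t\cap Q)$. All these images lie in $Q$, so by Observation~\ref{obs:shrink} intersecting with $Q$ does not reduce the profit. The learner's expected revenue is thus at least $2\,\alg$, while the benchmark's revenue is at most $2\,\opt_0$.
\end{proof}

\subsection{Bounds on \texorpdfstring{$\alpha$}{alpha}-regret with a bounded deficit}

Our last result interpolates between the two benchmarks.

\begin{theorem}[Bounds on $\alpha$-regret, deficit at most $d$]\label{thm:deficit}
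Let $d\in(0,1]$ and $T\ge2$. For all $\alpha\ge1$, we have $R^{\alpha,\star}_T(\M_d)\ge\frac{dT}{72\alpha}$. For all $\alpha>6$, the algorithm $\A$ of Theorem~\ref{thm:upper-bb} with $\eps=1$ satisfies
\[
R^\alpha_T(\A,\M_d)\le\frac{6dT}\alpha+O(\alpha\log^2T).
\]
\end{theorem}

\begin{proof}
For the lower bound, repeat the proof of Theorem~\ref{thm:lower} with the grid $V$, the number $\delta$ and the corners of $M^\star$ all multiplied by $d$. Every profit in that proof and in Lemma~\ref{lem:equal} is multiplied by $d$. The scaled $M^\star$ lies in $K(d,0)$, so it belongs to $\M_d$.

For the upper bound, let $\beta=\nicefrac\alpha3-2>0$. We show that
\begin{equation}\label{eq:d-to-0}
\opt_d\le(\beta+2)\,\opt_0+\frac{dT}{\beta+1}.
\end{equation}
Since $\opt_0\ge0$, it is enough to consider $M\in\M_d\setminus\M_0$. Let $z_1=q_M(0)$, $z_2=p_M(1)$ and $J=[z_1,z_2]$. By Observation~\ref{obs:pivot}, $0<|J|\le d$ and $M\subseteq K(z_2,z_1)$. The mechanisms $M^i=M\cap K(z_i,z_i)$, for $i=1,2$, are budget balanced.

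Suppose that $M$ makes a profitable trade at $v=(s,b)$, with prices $p<q$. As $[p,q]\subseteq[s,b]$,
\[
q-p\le(z_1-p)^++(q-z_2)^++\bigl|[s,b]\cap J\bigr|.
\]
If $q>z_2$, then $b>z_2\ge s$, so $v\in M^2$. Under $M^2$ the buyer pays at least $q$ and the seller receives at most $z_2$. Hence $(q-z_2)^+\le\prof(M^2,v)$ in all cases, and symmetrically $(z_1-p)^+\le\prof(M^1,v)$. So for every $v$,
\[
\prof(M,v)\le\prof(M^1,v)+\prof(M^2,v)+\bigl|[s,b]\cap J\bigr|,
\]
where unprofitable rounds are covered because the right side is nonnegative. We sum over the sequence and bound the last term by Lemma~\ref{lem:spread}. The prices in that lemma are budget balanced, so their expected total profit is at most $\opt_0$. This proves \eqref{eq:d-to-0}.

To conclude, substitute $\opt_0\le3\,\alg+O(\log^2T)$ into \eqref{eq:d-to-0}, and use $3(\beta+2)=\alpha$ and $\beta+1\ge\nicefrac\alpha6$.
\end{proof}

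\section{Discussion, Extensions, and Open Problems}

We have determined the values of $\alpha$ for which a profit maximizing broker can have sublinear $\alpha$-regret against an adversary. There are none when the benchmark may run a fixed positive deficit. They are exactly the values $\alpha\ge2$ when it may not, and the same holds for joint ads.

Some finer questions remain. Our bounds place $\alpha R^{\alpha,\star}_T(\M_1)/T$ between $\nicefrac1{72}$ and $1$, and we do not know the exact constant. At the threshold $\alpha=2$, the regret against budget balanced mechanisms lies between $\Omega(T^{\nicefrac13})$ and $\tilde O(T^{\nicefrac23})$. The algorithm of Theorem~\ref{thm:upper-bb} keeps $\exp(O(\eps^{-1}\log^2T))$ experts, so it is quasi-polynomial for fixed $\eps$, and a polynomial-time version would be of interest. It may also lose up to $\nicefrac1T$ on a trade, and we have not determined the threshold for a bilateral trade learner that must be exactly budget balanced. Finally, our lower bounds, like the earlier ones, use valuations with about $T$ bits of precision. It would be useful to know how the $\alpha$-regret depends on the number of bits in a bid.

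\end{document}
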